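\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fin}{\bar{\mathfrak g}}
\newcommand{\Lfin}{{}^L\bar{\mathfrak g}}
\newcommand{\hb}{\bar{\mathfrak h}}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\bb}{\bar{\mathfrak b}}
\newcommand{\walg}{\mathscr{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Wak}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Res}{Res}
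\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Langlands duality for $\walg$-modules]{Quantum Langlands duality for $\walg$-algebra modules at rational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\walg$-algebras, Drinfeld-Sokolov reduction, Feigin-Frenkel duality}

\begin{abstract}
Twisted Drinfeld-Sokolov reduction of Weyl modules produces representations $T^\kappa_{\lambda,\mu}$ of a principal $\walg$-algebra, indexed by a dominant weight and a dominant coweight. Arakawa and Frenkel proved that Feigin-Frenkel duality exchanges the two indices when the shifted level $\kappa$ is irrational, and found that this can fail for rational $\kappa$. We settle the question at every non-critical level, for all simple Lie algebras. The duality holds unchanged at all positive rational levels. At negative rational levels, it holds once one side is replaced by a contragredient module.
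\end{abstract}
\maketitle

\section{Introduction}
Let $\fin$ be a finite-dimensional complex simple Lie algebra and $\Lfin$ its Langlands dual. The principal $\walg$-algebra $\walg_\kappa(\fin)$ depends on a shifted level $\kappa=k+h^\vee$, and Feigin-Frenkel duality \cite{FF} identifies it with $\walg_{1/\kappa}(\Lfin)$. A dominant weight $\lambda$ and a dominant coweight $\mu$ determine a module $T^\kappa_{\lambda,\mu}$ over this algebra, namely the $\mu$-twisted Drinfeld-Sokolov reduction of the Weyl module of highest weight $\lambda$. Starting from $\Lfin$, one obtains a second module ${}^LT^{1/\kappa}_{\mu,\lambda}$, for which $\mu$ is the highest weight and $\lambda$ is the twist.

The quantum geometric Langlands program calls for a comparison of these two modules. An isomorphism between them was predicted by Gaitsgory and by Creutzig and Gaiotto (see \cite{CG} and the introduction of \cite{AF}). Arakawa and Frenkel \cite{AF} proved it for irrational $\kappa$, where both modules are irreducible and are kernels of screening operators. They also showed that it fails for $\mathfrak{sl}_2$ at a negative rational level. This left open what happens at rational levels, which are the ones related to quantum groups at roots of unity. There the modules are in general neither semisimple nor generated by a highest weight vector.

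The best result in this direction that we know of is due to Sugimoto \cite{Su} and to Sugimoto and Li \cite{SL}. It gives the isomorphism when $1/\kappa$ is a positive integer multiple of the lacing number and $\mu$ lies in a fundamental alcove, a situation in which the modules are again irreducible. The limit $\kappa=0$ was studied by Frenkel and Gaitsgory \cite{FG}, and the recent work \cite{CDN} on tensor categories of such modules concerns irrational levels.

Here we treat all $\kappa\neq0$, with no restriction on $\fin$, $\lambda$ or $\mu$ (Theorem~\ref{thm:main}). The isomorphism holds unless $\kappa$ is a negative rational number. In that remaining case, $T^\kappa_{\lambda,\mu}$ is the contragredient of ${}^LT^{1/\kappa}_{-w_0\mu,-w_0\lambda}$. Both statements extend to modules induced from infinite-dimensional irreducible $\fin$-modules of regular integral highest weight. A dependence on the sign of the level is a familiar expectation in Gaitsgory's program, and we make no claim to that idea. Our results concern modules; we do not prove an equivalence of categories.

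Our starting point is an argument of Govindarajan, Sharma and Viswanath \cite{GSV}, devised for the affine Brylinski filtration. They combine the Kac-Kazhdan criterion with results of Arakawa \cite{Ar} to show that a generic Verma module of $\walg_\kappa(\fin)$ is irreducible. By comparing characters, they identify it with the reduction of an affine Verma module, and then, through Wakimoto modules, with a Fock module. Our modules are far from generic, so we apply this argument with the highest weight and the level as variables. It then exhibits the reductions for $\fin$ and for $\Lfin$ as lattices in a single generic Verma module. Such a lattice is determined by one binary choice for each reducibility hyperplane (Theorem~\ref{thm:rigid}), and Wakimoto modules tell us which choices occur (Theorem~\ref{thm:types}). The duality becomes a comparison of the signs of two integers.

Deformation followed by reduction to codimension one is a classical method; see \cite{AJS,Fi}, and \cite{BFN} for its use with $\walg$-algebras. Our lattices are analogues of twisted Verma modules \cite{AL}. The determinant formulas for Verma and Fock modules are known (see \cite[Theorem 2.1]{BMP}), and we include short proofs of the versions that we need.

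Section~\ref{sec:notn} fixes notation and states the three theorems. Section~\ref{sec:structure} collects facts on the Miura map and Feigin-Frenkel duality. In Section~\ref{sec:reps} we study lattices in the generic Verma module and the reduction of induced modules. Section~\ref{sec:wak} brings in Wakimoto modules and finishes the proofs.

\section{Notation and preliminaries}\label{sec:notn}

\subsection{}
Write $\fin=\nb_-\oplus\hb\oplus\nb$, $\bb=\hb\oplus\nb$ and $\bb_-=\hb\oplus\nb_-$. Let $\Phi\supset\Phi_+$ be the sets of roots and positive roots, $\alpha_1,\dots,\alpha_\ell$ the simple roots, and $Q_+$ their $\Z_{\geq0}$-span. Fix an invariant form with $(\alpha|\alpha)\in\Q_{>0}$ for $\alpha\in\Phi$. We use it to identify $\hb^*$ with $\hb$, so that $\alpha^\vee=2\alpha/(\alpha|\alpha)$.

Let $P_+$ and $P_+^\vee$ be the sets of dominant integral weights and coweights, and $\rho,\rho^\vee$ the half-sums of the positive roots and coroots. The Weyl group $W$ has longest element $w_0$. We put $w\cdot\lambda=w(\lambda+\rho)-\rho$ for weights, $w\cdot\mu=w(\mu+\rho^\vee)-\rho^\vee$ for coweights, and $\nu^*=-w_0\nu$. We write $\N=\{1,2,\dots\}$ and define $p(N)$, for $N\in\Z$, by
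\[
\sum_N p(N)\,q^N=\varphi(q)^{-\ell},\qquad \varphi(q)=\prod_{n\geq1}(1-q^n).
\]
We realize $\Lfin$ with the same Cartan subalgebra, the same form on it, and the roots $\alpha^\vee$. Objects attached to $\Lfin$ carry a left superscript $L$.

\subsection{}
Throughout, $\kappa\in\C^\times$ and $\kappa_\alpha=2\kappa/(\alpha|\alpha)$. Let $\mathfrak g$ be the central extension of $\fin[t,t^{-1}]$ defined by $\kappa(\cdot|\cdot)$ minus half the Killing form. Its central element acts as $1$ on all our modules. If long roots have square length $2$, then $\kappa=k+h^\vee$, where $k$ is the usual level.

For a $\fin$-module $E$, let $\V(E)$ be the $\mathfrak g$-module induced from $\fin[t]$, with $t\fin[t]$ acting on $E$ by zero. Let $\bar M(\nu)$, $\bar N(\nu)$ and $\bar L(\nu)$ be the Verma, dual Verma and irreducible $\fin$-modules of highest weight $\nu\in\hb$. Thus $\bar L(\nu)$ is the image of the Shapovalov map $\bar M(\nu)\to\bar N(\nu)$. The module $M(\nu)=\V(\bar M(\nu))$ is a Verma module of $\mathfrak g$, and $L(\nu)$ denotes its irreducible quotient. For $\lambda\in P_+$, the module $\V(\bar L(\lambda))$ is the Weyl module.

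\subsection{}
We recall the twisted reduction from \cite[\S2]{AF}. Choose root vectors $e_\alpha\in\nb$, and $f_i\in\fin_{-\alpha_i}$ with $(f_i|e_{\alpha_i})=1$. For $\mu\in P_+^\vee$, define a character of $\nb[t,t^{-1}]$ by
\[
\chi_\mu(a)=\Res_{t=0}\,(f_\mu|a)\,dt,\qquad f_\mu=\sum_i f_i\,t^{(\mu|\alpha_i)}.
\]
Let $H^\bullet_\mu(M)$ be the semi-infinite cohomology of $\nb[t,t^{-1}]$ with coefficients in $M\otimes\chi_\mu$. It is computed by the complex $C(M)=M\otimes\Lambda$ with differential
\[
d_\mu=d_{\rm st}+\hat\chi_\mu,\qquad \hat\chi_\mu=\sum_i\psi^*_{\alpha_i,\,1+(\mu|\alpha_i)}.
\]
Here $d_{\rm st}$ is the standard differential. The space $\Lambda$ is the Fock space of the fermions $\psi_{\alpha,n},\psi^*_{\alpha,n}$ ($\alpha\in\Phi_+$), whose vacuum $|0\rangle$ is killed by $\psi_{\alpha,n}$ for $n\geq0$ and by $\psi^*_{\alpha,n}$ for $n>0$.

By definition, $\walg_\kappa=\walg_\kappa(\fin)=H^0_0(\V(\C))$. This vertex algebra acts on $H^\bullet_\mu(M)$ through the spectral flow by $\mu$, which carries $d_0$ to $d_\mu$. We set
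\[
T^\kappa_{\nu,\mu}=H^0_\mu\bigl(\V(\bar L(\nu))\bigr)\qquad(\nu\in\hb,\ \mu\in P_+^\vee).
\]

\subsection{}
We identify $\walg_\kappa(\fin)$ with $\walg_{1/\kappa}(\Lfin)$ as in \S\ref{sec:ff}, and write $V'$ for the contragredient \cite{FHL} of a module $V$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\fin$ be any simple Lie algebra, $\lambda\in P_+$ and $\mu\in P_+^\vee$.
\begin{enumerate}
\item[(a)] If $\kappa\in\C\setminus\Q_{\leq0}$, then $T^\kappa_{\lambda,\mu}\cong{}^LT^{1/\kappa}_{\mu,\lambda}$.
\item[(b)] If $\kappa\in\C\setminus\Q_{\geq0}$, then $T^\kappa_{\lambda,\mu}\cong\bigl({}^LT^{1/\kappa}_{\mu^*,\lambda^*}\bigr)'$.
\end{enumerate}
More generally, for every $w\in W$, the module $T^\kappa_{w\cdot\lambda,\,\mu}$ is isomorphic to ${}^LT^{1/\kappa}_{w^{-1}\cdot\mu,\,\lambda}$ in case {\rm(a)}, and to $\bigl({}^LT^{1/\kappa}_{(w^{-1}\cdot\mu)^*,\,\lambda^*}\bigr)'$ in case {\rm(b)}.
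\end{theorem}

\subsection{}
Let $\B=\hb\times\C^\times$, with coordinate ring $R$. For $b=(\xi,\kappa)\in\B$, we write $wb=(w\xi,\kappa)$ and $-b=(-\xi,\kappa)$. Each $b$ determines a highest weight for $\walg_\kappa$, with conformal weight $h(b)$, and a Verma module $\M(b)$. These are described in \S\ref{sec:miura} and \S\ref{sec:verma}. Let $\walg_R$ be the $\walg$-algebra over $R$ whose level is the coordinate $\kappa$ (\S\ref{sec:gens}).

\begin{definition}
A \emph{family} is a $\walg_R$-module $X=\bigoplus_{N\geq0}X_N$ such that
\begin{itemize}
\item $X_N$ is a projective $R$-module of rank $p(N)$, on which $L_0$ acts as $h+N$;
\item for each $b\in\B$, the degree zero part of the fibre $X(b)$, called its \emph{top}, is spanned by a vector of highest weight $b$.
\end{itemize}
A \emph{morphism} of families is a $\walg_R$-homomorphism which is bijective in degree zero.
\end{definition}

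For $\alpha\in\Phi$ and $m,s\in\N$, define the \emph{wall} $D=D_{\alpha,m,s}\subset\B$ to be the zero set of
\[
g_D=(\xi|\alpha^\vee)-m+s\kappa_\alpha .
\]
Distinct triples give distinct walls. We have $wD_{\alpha,m,s}=D_{w\alpha,m,s}$ and $-D_{\alpha,m,s}=D_{-\alpha,m,s}$. A point of $D_{\alpha,m,s}$ is \emph{general} if $\kappa\notin\Q$ and $(\xi|\gamma^\vee)\notin\Q+\Q\kappa$ for all roots $\gamma\neq\pm\alpha$. Every wall has general points, and they lie on no other wall.

\begin{theorem}\label{thm:rigid}
\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be a family and $D$ a wall. Exactly one of the following holds: $X(b)\cong\M(b)$ at all general points $b$ of $D$, or $X(b)\cong\M(-b)'$ at all general points $b$ of $D$.
\end{enumerate}
Let $\Sigma(X)$ be the set of walls of the second kind. For an arbitrary point $b\in\B$, let $\Sigma_b(X)$ consist of the members of $\Sigma(X)$ which contain $b$.
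\begin{enumerate}
\item[(b)] If $\Sigma_b(X)=\Sigma_b(\tilde X)$, then $X(b)\cong\tilde X(b)$. If also $\Sigma_b(Y)=\Sigma_b(\tilde Y)$, and $X\to Y$, $\tilde X\to\tilde Y$ are morphisms, then the maps $X(b)\to Y(b)$ and $\tilde X(b)\to\tilde Y(b)$ have isomorphic images.
\end{enumerate}
\end{theorem}

\subsection{}
The second ingredient is the computation of $\Sigma$ for the families given by Drinfeld-Sokolov reduction.

\begin{theorem}\label{thm:types}
Let $\mu\in P^\vee_+$ and $y=\mu+\rho^\vee$. There is a morphism of families $\Delta_\mu\to\nabla_\mu$ whose fibre at $b=(\nu+\rho-\kappa y,\,\kappa)$ is the natural map
\[
H^0_\mu\bigl(\V(\bar M(\nu))\bigr)\longrightarrow H^0_\mu\bigl(\V(\bar N(\nu))\bigr).
\]
The image of this map is $T^\kappa_{\nu,\mu}$, and
\[
\Sigma(\Delta_\mu)=\{D_{\alpha,m,s}: s<(y|\alpha)\},\qquad
\Sigma(\nabla_\mu)=\{D_{\alpha,m,s}: s\leq(y|\alpha)\}.
\]
\end{theorem}

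We prove Theorem~\ref{thm:rigid} in \S\ref{sec:rigid} and Theorem~\ref{thm:types} in \S\ref{sec:types}. Theorem~\ref{thm:main} is deduced from them in \S\ref{sec:final}.

\section{Structure of $\walg_\kappa(\fin)$}\label{sec:structure}
The material of this section is standard; see \cite[Chapter 15]{FB} and \cite{ACL}.

\subsection{Generators}\label{sec:gens}
The construction of $\walg_\kappa$ can be carried out over $A=\C[\kappa,\kappa^{-1}]$. It gives a conformal vertex algebra $\walg_A$ which specializes to $\walg_\kappa$ at every $\kappa\neq0$. This algebra is freely generated by elements $\omega^1,\dots,\omega^\ell$ whose conformal weights $d_1,\dots,d_\ell$ are the degrees of $\fin$. In particular, $\sum_i(d_i-1)=|\Phi_+|$. We write $Y(\omega^i,z)=\sum_n\omega^i_nz^{-n-d_i}$ and $\walg_R=\walg_A\otimes_AR$.

\subsection{The Miura map}\label{sec:miura}
Let $\pi_\kappa$ be the Heisenberg vertex algebra with relations $[a_m,c_n]=m\kappa(a|c)\delta_{m,-n}$ for $a,c\in\hb$. Let $\pi_{\kappa,\eta}$ be its Fock module of highest weight $\eta$. The Miura map $\Upsilon:\walg_\kappa\to\pi_\kappa$ is defined over $A$, preserves the gradings, and is injective for every $\kappa$. It sends the conformal vector to the Sugawara vector plus $(\rho^\vee-\rho/\kappa)_{-2}\mathbf 1$.

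For $b=(\xi,\kappa)$, let $\F(b)$ be the pull-back of $\pi_{\kappa,\,\xi-\rho+\kappa\rho^\vee}$ along $\Upsilon$. Its top has conformal weight
\begin{equation}\label{eq:h}
h(b)=\frac{(\xi|\xi)-(\rho-\kappa\rho^\vee|\rho-\kappa\rho^\vee)}{2\kappa}.
\end{equation}
A vector in a $\walg_\kappa$-module has \emph{highest weight $b$} if it is killed by the modes which lower conformal weight, and the modes which preserve conformal weight act on it as they do on the top of $\F(b)$. The points $b$ and $wb$ define the same highest weight.

The modules $\F(b)$ are the fibres of a family $\F$. On the contragredient of a Fock module, $a_n$ acts as the transpose of $-a_{-n}-2\delta_{n,0}(a|\rho-\kappa\rho^\vee)$. Hence
\begin{equation}\label{eq:fockdual}
\F(-b)'\cong\F(b),
\end{equation}
and this isomorphism is defined over $R$.

\subsection{Feigin-Frenkel duality}\label{sec:ff}
The decomposition $\hb=\C\alpha_i\oplus\alpha_i^\perp$ gives $\pi_\kappa=\pi^{i}\otimes\pi^{i,\perp}$. Let ${\rm Vir}_i\subset\pi^i$ be the image of the Miura map for the $\mathfrak{sl}_2$-subalgebra attached to $\alpha_i$.

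\begin{theorem}[Feigin-Frenkel]\label{thm:ff}
For every $\kappa\neq0$:
\begin{enumerate}
\item[(a)] $\Upsilon(\walg_\kappa)\subset{\rm Vir}_i\otimes\pi^{i,\perp}$ for each $i$.
\item[(b)] The isomorphism $\pi_\kappa\to\pi_{1/\kappa}$, $a_n\mapsto-\kappa a_n$, carries the Miura image of $\walg_\kappa(\fin)$ onto that of $\walg_{1/\kappa}(\Lfin)$.
\end{enumerate}
\end{theorem}

For generic $\kappa$, see \cite{FF} and \cite[\S15.4]{FB}. Since $\Upsilon$ is always injective, the spaces being compared form, in each conformal weight, subbundles of a vector bundle on $\C^\times$. So both statements hold for all $\kappa\ne0$, and also over $A$ (cf.\ \cite{AFO}).

The identification in (b) respects conformal vectors. It matches ${}^L\F({}^L\xi,1/\kappa)$ with $\F(\xi,\kappa)$, where $\xi=-\kappa\,{}^L\xi$. We use this formula to identify ${}^L\B$ with $\B$. Then $\fin$ and $\Lfin$ have the same families. Since $(\xi|\alpha^\vee)=-\kappa_\alpha({}^L\xi|\alpha)$ and $(1/\kappa)_{\alpha^\vee}=1/\kappa_\alpha$, they also have the same walls:
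\begin{equation}\label{eq:dualwalls}
{}^LD_{\alpha^\vee,\,s,\,m}=D_{\alpha,\,m,\,s}.
\end{equation}
The two notions of general point agree as well.

\section{Representations of $\walg_\kappa(\fin)$ in families}\label{sec:reps}

\subsection{Verma modules}\label{sec:verma}
The Verma module $\M(b)$ is the universal module generated by a vector $v$ of highest weight $b$. It is denoted $\M(\gamma_{\xi-\rho})$ in \cite{Ar,GSV}. By \cite[\S5.1]{Ar}, it has a basis of ordered monomials
\begin{equation}\label{eq:pbw}
\omega^{i_1}_{-n_1}\cdots\,\omega^{i_r}_{-n_r}\,v\qquad(n_j\geq1).
\end{equation}
Its component of degree $N$ therefore has dimension $p(N)$.

For a real root $\beta=\alpha+n\delta$ of $\mathfrak g$, put $\langle\nu,\beta\rangle=(\nu+\rho|\alpha^\vee)+n\kappa_\alpha$. We use the following consequences of the Kac-Kazhdan determinant formula and the resulting Jantzen sum formula.

\begin{theorem}[\cite{KK}]\label{thm:kk}
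\leavevmode
\begin{enumerate}
\item[(a)] If $\langle\nu,\beta\rangle\notin\N$ for all positive real roots $\beta$, then $M(\nu)$ is irreducible.
\item[(b)] Let $\beta=\alpha+n\delta$ be a positive real root with $\langle\nu,\beta\rangle=m\in\N$. Suppose that $\langle\nu,\gamma\rangle\notin\Z$ for all real roots $\gamma\neq\pm\beta$. Then $M(\nu-m\alpha)$ is irreducible, and there is an exact sequence
\begin{equation}\label{eq:ses}
0\to M(\nu-m\alpha)\to M(\nu)\to L(\nu)\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S\S7.5--7.6]{Ar}}]\label{thm:ar}
The ``$-$'' reduction is an exact functor from the category $\mathcal O$ of $\mathfrak g$ to $\walg_\kappa$-modules. It sends $M(\xi-\rho)$ to $\M(\xi,\kappa)$. If $(\xi|\alpha^\vee)\notin\N$ for all $\alpha\in\Phi_+$, then it sends $L(\xi-\rho)$ to the irreducible quotient of $\M(\xi,\kappa)$.
\end{theorem}

Another common normalization of this functor produces $\M(-\xi,\kappa)$ instead. We use the functor only in the next proposition, which is unaffected by that change. Part (a) is the argument of \cite{GSV}.

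\begin{prop}\label{prop:generic}
\leavevmode
\begin{enumerate}
\item[(a)] If $b$ lies on no wall, then $\M(b)$ is irreducible. For every family $X$, the map $\M(b)\to X(b)$ given by a top vector is then an isomorphism.
\item[(b)] If $b$ is a general point of $D_{\alpha,m,s}$, then $\M(b)$ has length two. Its maximal submodule has dimension $p(N-ms)$ in degree $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The union of the walls is $W$-stable, so we may assume that $(\xi|\alpha^\vee)\notin\N$ for all $\alpha\in\Phi_+$. The other positive real roots are $\alpha+s\delta$ with $\alpha\in\Phi$ and $s\in\N$. The equation $\langle\xi-\rho,\alpha+s\delta\rangle=m$ says exactly that $b\in D_{\alpha,m,s}$. Thus $M(\xi-\rho)$ is irreducible by Theorem~\ref{thm:kk}, and $\M(b)$ is irreducible by Theorem~\ref{thm:ar}. The map $\M(b)\to X(b)$ is therefore injective, and the two sides have the same character.

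(b) Theorem~\ref{thm:kk}(b) applies to $\nu=\xi-\rho$ and $\beta=\alpha+s\delta$. Neither $\xi$ nor $\xi-m\alpha$ pairs integrally with a coroot of $\fin$. By Theorem~\ref{thm:ar}, $\M(b)$ has an irreducible submodule $\M(\xi-m\alpha,\kappa)$ with irreducible quotient. Finally, \eqref{eq:h} gives
\begin{equation}\label{eq:shift}
h(\xi-m\alpha,\kappa)-h(\xi,\kappa)=\frac{m\,(m-(\xi|\alpha^\vee))}{\kappa_\alpha}=ms.\qedhere
\end{equation}
\end{proof}

\subsection{Families as lattices}
Let $\M\subset\F$ be the $\walg_R$-submodule generated by the top vector. It is spanned over $R$ by the monomials \eqref{eq:pbw}. Indeed, $[\omega^i_m,\omega^j_n]$ is a combination of modes of elements of $\walg_A$ of weight less than $d_i+d_j$, so the usual reordering, by induction on $d_{i_1}+\dots+d_{i_r}$, works over $R$. These monomials are $R$-linearly independent, by Proposition~\ref{prop:generic}(a) applied to $\F$. Hence $\M$ is a family. Its fibres are highest weight modules with the character of a Verma module, so they are the Verma modules $\M(b)$.

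Given a family $X$ and $w\in W$, pull-back along automorphisms of $\B$ and graded $R$-duality define $wX$ and $X'$, with fibres
\[
(wX)(b)=X(w^{-1}b),\qquad X'(b)=X(-b)'.
\]
Both are families. For $X'$, note that the action on the top of a contragredient module depends only on the action on the original top, and use \eqref{eq:fockdual}. We have $X''=X$ and $\F'\cong\F$.

As $R$ is factorial, projective $R$-modules of rank one are free. So $X_0$ has a generator, and a morphism of families has a determinant in each degree, defined up to a unit. Applying the monomials \eqref{eq:pbw} to a generator of $X_0$ gives an $R$-linear map $\M\to X$. It is a homomorphism on every fibre, hence a morphism. Dualizing $\M\to X'$, we obtain morphisms
\begin{equation}\label{eq:sandwich}
\M\xrightarrow{\ i_X\ }X\xrightarrow{\ j_X\ }\M'.
\end{equation}
After rescaling by a unit, the composite is a fixed morphism $S$, independent of $X$.

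Every nonzero submodule of $\M'(b)$ contains the top, because $\M(-b)$ is generated by its top. Thus the image of $S(b)$ is irreducible, and its kernel is the maximal submodule of $\M(b)$. It also follows that $X(b)\cong\M'(b)$ if and only if $j_X(b)$ is bijective. Likewise, $X(b)\cong\M(b)$ if and only if $i_X(b)$ is bijective.

We will use the elementary fact that the determinant of a matrix of regular functions vanishes at a point to order at least the corank of the matrix at that point.

\begin{prop}\label{prop:det}
Up to a unit of $R$, the determinant of $S$ in degree $N$ is
\[
\det S_N=\prod_{D=D_{\alpha,m,s}}g_D^{\,p(N-ms)}.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:generic}(a), the zero set of $\det S_N$ lies in the countable union of the walls. So $\det S_N$ is a unit times $\prod_D g_D^{\,c_D}$ for some integers $c_D\geq0$. At a general point of $D=D_{\alpha,m,s}$, Proposition~\ref{prop:generic}(b) gives $c_D\geq p(N-ms)$. It therefore suffices to prove that
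\begin{equation}\label{eq:degbound}
\deg_\xi\det S_N\leq2\,|\Phi_+|\sum_{m,s\geq1}p(N-ms).
\end{equation}
Since $\F'\cong\F$, we have $\det S_N(b)=\det i_{\F,N}(b)\,\det i_{\F,N}(-b)$ up to a unit. Units of $R$ do not involve $\xi$.

Choose a basis $a^1,\dots,a^\ell$ of $\hb$. Filter $\F=R[a^i_{-n}]$ by total degree in the $a^i_{-n}$ and the coordinates of $\xi$. A Heisenberg mode raises this degree by at most one. Since $\Upsilon(\omega^i)$ has weight $d_i$, its modes raise the degree by at most $d_i$.

The monomial bases of $\M_N$ and $\F_N$ are both indexed by the $\ell$-coloured partitions $I$ of $N$. Let $|I|$ be the number of parts of $I$, and let $d(I)$ be the sum of the $d_i$ over the colours $i$ of these parts. The coefficient of the monomial $J$ in the image of the monomial $I$ has degree at most $d(I)-|J|$ in $\xi$. Hence
\[
\deg_\xi\det i_{\F,N}\leq\sum_I\bigl(d(I)-|I|\bigr)=\sum_{i}(d_i-1)\sum_{m,s\geq1}p(N-ms).
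\]
The equality holds because exactly $p(N-ms)$ partitions contain the part $m$ in colour $i$ at least $s$ times. This proves \eqref{eq:degbound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}
By \eqref{eq:sandwich} and Proposition~\ref{prop:det}, the determinants of $i_{X,N}$ and $j_{X,N}$ are products of powers of the $g_D$, up to units.

(a) Let $b$ be a general point of $D=D_{\alpha,m,s}$. Then $-b$ is a general point of $-D$, so $\M'(b)$ has length two. The image of $j_X(b)$ contains the irreducible image of $S(b)$. There are thus two possibilities.

The first is that $j_X(b)$ is surjective. Then $g_D$ divides none of the $\det j_{X,N}$, and $j_X$ is bijective at all general points of $D$.

The second is that $j_X(b)$ and $S(b)$ have the same image. Then $j_{X,N}$ has corank $p(N-ms)$ at $b$, so its determinant vanishes there to at least that order. But this is the exact order of vanishing of $\det S_N$ at $b$. Hence $g_D$ divides none of the $\det i_{X,N}$, and $i_X$ is bijective at all general points of $D$.

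The two conclusions are incompatible, since $S(b)$ is not bijective.

(b) Use $j_X$ to regard each family as a $\walg_R$-module with $\M\subset X\subset\M'$. Let $\mathfrak p$ be a prime ideal of $R$ of height one. We have just shown that
\[
X_{\mathfrak p}=
\begin{cases}
\M'_{\mathfrak p}&\text{if }\mathfrak p=(g_D)\text{ with }D\in\Sigma(X),\\
\M_{\mathfrak p}&\text{otherwise.}
\end{cases}
\]
Let $\mathfrak m$ be the maximal ideal of $b$. Each $(X_N)_{\mathfrak m}$ is a free module of finite rank over the normal domain $R_{\mathfrak m}$. It is therefore the intersection of its localizations at the height one primes $\mathfrak p\subset\mathfrak m$. So the submodule $X_{\mathfrak m}\subset\M'_{\mathfrak m}$ depends only on $\Sigma_b(X)$. The same is then true of $X(b)=X_{\mathfrak m}/\mathfrak mX_{\mathfrak m}$.

Over the fraction field of $R$, a family is generated by its top. Hence any morphism $X\to Y$ is a unit times an inclusion of submodules of $\M'$. Its image in the fibre at $b$ is $(X_{\mathfrak m}+\mathfrak mY_{\mathfrak m})/\mathfrak mY_{\mathfrak m}$, which depends only on $\Sigma_b(X)$ and $\Sigma_b(Y)$. \qed

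\medskip
The definition of $\Sigma$ gives at once
\begin{equation}\label{eq:rules}
\Sigma(wX)=w\,\Sigma(X),\qquad \Sigma(X')=\{D:-D\notin\Sigma(X)\}.
\end{equation}

\subsection{Drinfeld-Sokolov reduction of induced modules}\label{sec:ds}
Fix $\mu\in P_+^\vee$ and let $y=\mu+\rho^\vee$. For $E$ in the category $\mathcal O$ of $\fin$, we grade $C(\V(E))$ as follows. A vector of weight $\eta$ in $E\otimes|0\rangle$ has degree $-(\eta|y)$. The $n$th mode of a current or fermion of $\hb$-weight $\gamma$ has degree $-n-(\gamma|y)$. Then $d_{\rm st}$ and $\hat\chi_\mu$ have degree zero. If the Casimir element acts on $E$ by a scalar, the twisted action of $L_0$ is the degree plus a scalar.

For finite-dimensional $E$, the following result is in \cite{AF}. We need it for infinite-dimensional $E$ and with parameters, so we give the proof. It follows \cite[\S15.2]{FB}.

\begin{prop}\label{prop:vanish}
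Let $E$ be in the category $\mathcal O$ of $\fin$. Then $H^j_\mu(\V(E))=0$ for $j\neq0$, and $H^0_\mu(\V(E))$ has graded dimension
\begin{equation}\label{eq:char}
\varphi(q)^{-\ell}\prod_{\alpha\in\Phi_+}\bigl(1-q^{(y|\alpha)}\bigr)\sum_\eta\dim E_\eta\;q^{-(\eta|y)}.
\end{equation}
In particular, the functor $E\mapsto H^0_\mu(\V(E))$ is exact.
\end{prop}

\begin{proof}
For $a\in\fin$, let
\[
\hat J^a(z)=a(z)+\sum_{\beta,\gamma\in\Phi_+}c^{a,\beta}_\gamma:\!\psi_\gamma(z)\psi^*_\beta(z)\!:\,,
\]
where $c^{a,\beta}_\gamma$ is the coefficient of $e_\gamma$ in $[a,e_\beta]$. We use the commutation relations of these fields from \cite[\S15.2]{FB}.

The operators $\psi_{\alpha,n}$ and $[d_\mu,\psi_{\alpha,n}]=\hat J^{e_\alpha}_n+\chi_\mu(e_\alpha t^n)$, for $n<0$, span an acyclic differential graded Lie algebra. Its enveloping algebra $C_+$ has cohomology $\C$.

Let $C_-$ be the subspace generated from $E\otimes|0\rangle$ by the modes of the $\hat J^a$ ($a\in\bb_-$) and of the $\psi^*_\alpha$. Together with $1$, these modes span a Lie superalgebra. The brackets of these fields with $d_{\rm st}$ and $\hat\chi_\mu$ are expressions in the same fields. For $v\in E$, we have
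\[
\hat\chi_\mu(v\otimes|0\rangle)=0,\qquad d_{\rm st}(v\otimes|0\rangle)=\sum_{\alpha\in\Phi_+} e_\alpha v\otimes\psi^*_{\alpha,0}|0\rangle.
\]
So $C_-$ is stable under both $d_{\rm st}$ and $\hat\chi_\mu$. By the PBW theorem, multiplication $C_+\otimes C_-\to C(\V(E))$ is an isomorphism of complexes. It therefore suffices to compute the cohomology of $C_-$.

Filter $C_-$ by the number of modes applied to $E\otimes|0\rangle$. The associated graded space is
\[
\mathrm{Sym}(U_0)\otimes{\textstyle\bigwedge}(U_1)\otimes E .
\]
Here $U_0\cong t^{-1}\bb_-[t^{-1}]$ is spanned by the $\hat J^a_{n}$ with $n<0$. The space $U_1$ is spanned by the $\psi^*_{\beta,-r}$ with $r\geq0$, and is the graded dual of $\nb[t]$. Both have positive degrees and finite-dimensional graded pieces. So each graded piece of $C_-$ is a finite-dimensional complex in cohomological degrees $\geq0$, and the Euler characteristic of $C_-$ is \eqref{eq:char}.

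It remains to prove vanishing in positive cohomological degrees. The differential $d_{\rm st}$ preserves the $\rho^\vee$-weight, while $\hat\chi_\mu$ lowers it by one. Thus $C_-$ is a double complex, and it is enough to prove the vanishing for $\hat\chi_\mu$ alone. We have
\[
[\hat\chi_\mu,\hat J^a_n]=\sum_{\beta\in\Phi_+}\sum_{r\in\Z}\Res_{t=0}\bigl([e_\beta t^r,f_\mu]\,\big|\,at^n\bigr)dt\;\psi^*_{\beta,-r}.
\]
The terms with $r<0$ kill $E\otimes|0\rangle$, so they do not contribute on the associated graded space. There $\hat\chi_\mu$ is the Koszul differential of the map $U_0\to U_1$ transpose to $-\ad f_\mu:\nb[t]\to\bb[t]$.

For $t\neq0$, the element $f_\mu(t)\in\nb_-$ is a principal nilpotent, and its centralizer lies in $\nb_-$. So $\ad f_\mu$ is injective on $\nb[t]$, and $U_0\to U_1$ is surjective. The Koszul complex of a surjection has no higher cohomology.
\end{proof}

Now let $\nu=\xi+\kappa y-\rho$, regarded as a function on $\B$. The modules $\bar M(\nu)$ and $\bar N(\nu)$, and the Shapovalov map between them, are defined over $R$, with free weight spaces of finite rank. Reduction over $R$ gives a homomorphism of $\walg_R$-modules
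\begin{equation}\label{eq:deltanabla}
\Delta_\mu:=H^0_\mu\bigl(\V(\bar M(\nu))\bigr)\longrightarrow\nabla_\mu:=H^0_\mu\bigl(\V(\bar N(\nu))\bigr).
\end{equation}
We shift the gradings so that the highest weight vectors have degree zero.

The factorization $C_+\otimes C_-$ holds over $R$. Each graded piece of $C_-$ is a bounded complex of free $R$-modules of finite rank, and all its fibres are exact in positive cohomological degrees. Its zeroth cohomology is therefore projective and commutes with passage to fibres. By \eqref{eq:char}, the rank in degree $N$ is $p(N)$. The map \eqref{eq:deltanabla} is bijective in degree zero. By the exactness in Proposition~\ref{prop:vanish}, its image in each fibre is $T^\kappa_{\nu,\mu}$.

\section{Wakimoto modules and the duality}\label{sec:wak}

\subsection{}
Let $\Wak(\nu)=\mathcal M\otimes\pi_{\kappa,\nu}$ be the Wakimoto module, where $\mathcal M$ is the vacuum module of the $\beta\gamma$-system attached to $\nb$. We recall its structure from \cite[Chapters 5--6]{Fr}.

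The module $\Wak(\nu)$ lies in the category $\mathcal O$ and has the same character as $M(\nu)$. Its highest weight vector gives a nonzero map $M(\nu)\to\Wak(\nu)$. For $a\in\hb$, the element $at^n$ acts as $1\otimes a_n$ plus an operator on $\mathcal M$. The subalgebra $\nb[t,t^{-1}]$ acts only on $\mathcal M$, where it commutes with a second, ``right'' action of $\nb[t,t^{-1}]$. For either action, multiplication gives an isomorphism
\begin{equation}\label{eq:cdo}
U(t^{-1}\nb[t^{-1}])\otimes\mathcal A\xrightarrow{\ \sim\ }\mathcal M
\end{equation}
preserving $\hb$-weights. Here $\mathcal A$ is the ring of functions on the group $\exp\nb[[t]]$, with the regular action of $\nb[t]$. Its $\hb$-weights lie in $-Q_+$.

Finally, by \cite[\S4]{AF} (see \cite[Lemma 5.2]{ACL} for $\mu=0$),
\begin{equation}\label{eq:wakred}
H^j_\mu(\Wak(\nu))=0\quad(j\neq0),\qquad H^0_\mu(\Wak(\nu))\cong\pi_{\kappa,\nu-\kappa\mu}=\F(b),
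\end{equation}
where $b=(\nu+\rho-\kappa y,\kappa)$. We need this only for irrational $\kappa$.

\begin{lemma}\label{lem:wak}
\leavevmode
\begin{enumerate}
\item[(a)] Every singular vector of $\Wak(\nu)$ has $\hb$-weight in $\nu+Q_+$.
\item[(b)] If $L(\eta)$ is a quotient of $\Wak(\nu)$, then $\eta\in\nu-Q_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\nb[t]$-invariants of $\mathcal A$ are the constants. By \eqref{eq:cdo} for the right action, the $\nb[t]$-invariants of $\Wak(\nu)$ are $U(t^{-1}\nb[t^{-1}])\otimes\pi_{\kappa,\nu}$. This gives (a).

Next use \eqref{eq:cdo} for the left action, and induction on the degree in $\pi_{\kappa,\nu}$. These show that $\mathcal A\otimes|\nu\rangle$ generates $\Wak(\nu)$ under $t^{-1}\bb[t^{-1}]$. The highest weight line of $L(\eta)$ does not lie in $t^{-1}\bb[t^{-1}]\,L(\eta)$. So $\eta$ is a weight of $\mathcal A\otimes|\nu\rangle$, which gives (b).
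\end{proof}

\begin{lemma}\label{lem:family}
The map \eqref{eq:deltanabla} is a morphism of families.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kk}(a), the points $b$ at which $\kappa\notin\Q$ and $M(\nu)$ is irreducible are Zariski dense in $\B$. At such a point, $\bar M(\nu)\cong\bar N(\nu)$ and $M(\nu)\cong\Wak(\nu)$. So $\Delta_\mu(b)\cong\nabla_\mu(b)\cong\F(b)$ by \eqref{eq:wakred}. The conditions on $L_0$ and on the top are polynomial identities in $b$, and hence hold everywhere. The remaining conditions were checked in \S\ref{sec:ds}.
\end{proof}

\subsection{}
We next compare $\Delta_\mu$ with $\F$ along a wall.

\begin{prop}\label{prop:compare}
Let $b$ be a general point of $D=D_{\alpha,m,s}$.
\begin{enumerate}
\item[(a)] If $s<(y|\alpha)$, or if $\alpha\notin\Phi_+$, then $\Delta_\mu(b)\cong\F(b)$.
\item[(b)] If $\alpha\in\Phi_+$ and $s\geq(y|\alpha)$, then $D\notin\Sigma(\Delta_\mu)$ and $D\in\Sigma(\F)$.
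\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu=\xi+\kappa y-\rho$ and $\beta=\alpha+(s-(y|\alpha))\delta$. Then
\[
\langle\nu,\beta\rangle=(\xi|\alpha^\vee)+s\kappa_\alpha=m .
\]
Since $b$ is general, $\pm\beta$ are the only real roots $\gamma$ with $\langle\nu,\gamma\rangle\in\Z$.

(a) If $s<(y|\alpha)$, then $\beta$ is negative. So $M(\nu)$ is irreducible, and $M(\nu)\cong\Wak(\nu)$.

If $\alpha\notin\Phi_+$, then $\beta$ is positive and Theorem~\ref{thm:kk}(b) applies. Comparing characters, we see that the cokernel of $M(\nu)\to\Wak(\nu)$ is either zero or $L(\nu-m\alpha)$. Lemma~\ref{lem:wak}(b) excludes the latter. So again $M(\nu)\cong\Wak(\nu)$. In both cases, \eqref{eq:wakred} gives the claim.

(b) The root $\beta$ is positive, so we have the sequence \eqref{eq:ses}. Put $K=M(\nu-m\alpha)$. By Lemma~\ref{lem:wak}(a), the map $M(\nu)\to\Wak(\nu)$ kills $K$. Its cokernel then has the character of the irreducible module $K$. We thus have two exact sequences
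\[
0\to K\to M(\nu)\to L(\nu)\to0,\qquad 0\to L(\nu)\to\Wak(\nu)\to K\to0 .
\]
The modules $K$, $M(\nu)$ and $\Wak(\nu)$ have cohomology only in degree zero, by Proposition~\ref{prop:vanish} and \eqref{eq:wakred}. So the first sequence gives $H^1_\mu(L(\nu))=0$, and the second gives $H^{-1}_\mu(L(\nu))=0$. The long exact sequences now yield an injection and a surjection
\[
H^0_\mu(K)\hookrightarrow\Delta_\mu(b),\qquad \F(b)\twoheadrightarrow H^0_\mu(K).
\]
The module $H^0_\mu(K)=\Delta_\mu(\xi-m\alpha,\kappa)$ is nonzero. By \eqref{eq:shift}, its lowest conformal weight is $h(b)+ms$. Hence $\Delta_\mu(b)$ has a nonzero submodule missing the top, and is not isomorphic to $\M'(b)$. Likewise, $\F(b)$ is not generated by its top, and is not isomorphic to $\M(b)$.
\end{proof}

\begin{prop}\label{prop:fock}
We have $\Sigma(\F)=\{D_{\alpha,m,s}:\alpha\in\Phi_+\}$.
\end{prop}

\begin{proof}
By \eqref{eq:rules} and the isomorphism $\F'\cong\F$, exactly one of $D_{\alpha,m,s}$ and $D_{-\alpha,m,s}$ lies in $\Sigma(\F)$. So it suffices to show that $D_{\alpha,m,s}\in\Sigma(\F)$ for $\alpha\in\Phi_+$. We argue by induction on the height of $\alpha$. For simple $\alpha$, this is Proposition~\ref{prop:compare}(b) with $\mu=0$.

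Otherwise, choose a simple reflection $r_i$ such that $r_i\alpha$ is a positive root of smaller height. Let $b$ be a general point of $D_{\alpha,m,s}$. Then $r_ib$ is a general point of $D_{r_i\alpha,m,s}$.

Decompose $\F(b)$ and $\F(r_ib)$ as modules over $\pi^i\otimes\pi^{i,\perp}$. The second factors coincide. The first factors are the modules $\F$ for $\mathfrak{sl}_2$ at the two opposite points with coordinates $\pm(\xi|\alpha_i^\vee)\notin\Q+\Q\kappa$. By Proposition~\ref{prop:generic}(a) for $\mathfrak{sl}_2$, they are isomorphic to the same Verma module of ${\rm Vir}_i$. Theorem~\ref{thm:ff}(a) now gives $\F(b)\cong\F(r_ib)$ as $\walg_\kappa$-modules. By induction, this module is not generated by its top.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}\label{sec:types}
In view of \S\ref{sec:ds} and Lemma~\ref{lem:family}, only the two sets of walls remain to be found. The inequality $s<(y|\alpha)$ forces $\alpha\in\Phi_+$. So the formula for $\Sigma(\Delta_\mu)$ follows from Propositions~\ref{prop:compare} and \ref{prop:fock}.

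Let $b$ be a general point of $D=D_{\alpha,m,s}$, with $\nu$ as before. If $s\neq(y|\alpha)$, then $\nu$ pairs integrally with no coroot of $\fin$. Hence $\bar M(\nu)\cong\bar N(\nu)$, and $D$ lies in $\Sigma(\nabla_\mu)$ exactly when it lies in $\Sigma(\Delta_\mu)$.

If $s=(y|\alpha)$, then $\alpha\in\Phi_+$ and $(\nu+\rho|\alpha^\vee)=m$. The kernel of $\bar M(\nu)\to\bar N(\nu)$ contains $\bar M(\nu-m\alpha)$. By Proposition~\ref{prop:vanish}, the map $\Delta_\mu(b)\to\nabla_\mu(b)$ is not injective. As the characters agree, its image is a proper submodule containing the top. Thus $\nabla_\mu(b)\not\cong\M(b)$, and $D\in\Sigma(\nabla_\mu)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}
Put
\[
x=w(\lambda+\rho),\qquad y=\mu+\rho^\vee,\qquad b=(x-\kappa y,\,\kappa).
\]
By Theorem~\ref{thm:types}, $T^\kappa_{w\cdot\lambda,\mu}$ is the image of $\Delta_\mu(b)\to\nabla_\mu(b)$. The wall $D_{\alpha,m,s}$ contains $b$ if and only if
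\begin{equation}\label{eq:signs}
m-(x|\alpha^\vee)=\kappa_\alpha\bigl(s-(y|\alpha)\bigr).
\end{equation}
Both $m-(x|\alpha^\vee)$ and $s-(y|\alpha)$ are integers. For a wall through $b$, they therefore have the same sign (positive, zero or negative) if $\kappa\in\Q_{>0}$, and opposite signs if $\kappa\in\Q_{<0}$. If $\kappa\notin\Q$, both vanish.

Now apply Theorem~\ref{thm:types} to $\Lfin$ and its coweight $\lambda$, and translate the result by \S\ref{sec:ff}. We obtain a morphism of families ${}^L\Delta_\lambda\to{}^L\nabla_\lambda$. Its image in the fibre at $(\lambda+\rho-\kappa(\nu+\rho^\vee),\kappa)$ is ${}^LT^{1/\kappa}_{\nu,\lambda}$. By \eqref{eq:dualwalls},
\begin{equation}\label{eq:Ltypes}
\begin{aligned}
\Sigma({}^L\Delta_\lambda)&=\{D_{\alpha,m,s}:m<(\lambda+\rho|\alpha^\vee)\},\\
\Sigma({}^L\nabla_\lambda)&=\{D_{\alpha,m,s}:m\leq(\lambda+\rho|\alpha^\vee)\}.
\end{aligned}
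\end{equation}

(a) Let $X=w({}^L\Delta_\lambda)$ and $Y=w({}^L\nabla_\lambda)$. Since $w^{-1}b=(\lambda+\rho-\kappa w^{-1}y,\kappa)$, the image of $X(b)\to Y(b)$ is ${}^LT^{1/\kappa}_{w^{-1}\cdot\mu,\lambda}$. By \eqref{eq:rules} and \eqref{eq:Ltypes},
\[
\Sigma(X)=\{D_{\alpha,m,s}:m<(x|\alpha^\vee)\},\qquad
\Sigma(Y)=\{D_{\alpha,m,s}:m\leq(x|\alpha^\vee)\}.
\]
For $\kappa\notin\Q_{\leq0}$, equation \eqref{eq:signs} shows that $\Sigma_b(X)=\Sigma_b(\Delta_\mu)$ and $\Sigma_b(Y)=\Sigma_b(\nabla_\mu)$. Theorem~\ref{thm:rigid}(b) gives the required isomorphism.

(b) Let $u=ww_0$. Then $u(\lambda^*+\rho)=-x$, and
\[
-u^{-1}b=\bigl(\lambda^*+\rho-\kappa((w^{-1}\cdot\mu)^*+\rho^\vee),\,\kappa\bigr).
\]
Take $X=\bigl(u({}^L\nabla_{\lambda^*})\bigr)'$ and $Y=\bigl(u({}^L\Delta_{\lambda^*})\bigr)'$, with the transposed morphism $X\to Y$. The image of a transposed map is the dual of the image. Hence the image of $X(b)\to Y(b)$ is $\bigl({}^LT^{1/\kappa}_{(w^{-1}\cdot\mu)^*,\lambda^*}\bigr)'$. By \eqref{eq:rules} and \eqref{eq:Ltypes},
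\[
\Sigma(X)=\{D_{\alpha,m,s}:m>(x|\alpha^\vee)\},\qquad
\Sigma(Y)=\{D_{\alpha,m,s}:m\geq(x|\alpha^\vee)\}.
\]
For $\kappa\notin\Q_{\geq0}$, equation \eqref{eq:signs} again gives $\Sigma_b(X)=\Sigma_b(\Delta_\mu)$ and $\Sigma_b(Y)=\Sigma_b(\nabla_\mu)$. Theorem~\ref{thm:rigid}(b) completes the proof. \qed

\begin{remark}
Neither part of Theorem~\ref{thm:main} holds for all $\kappa$. Take $\fin=\mathfrak{sl}_2$, with $(\alpha|\alpha)=2$, and $\mu=0$. Then $\Sigma(\Delta_0)$ is empty, so $T^\kappa_{\lambda,0}$ is a quotient of a Verma module. If both isomorphisms hold, this module is self-contragredient, and hence irreducible.

For $\kappa=3/2$ and $\lambda=0$, it is the universal Virasoro vertex algebra of central charge $0$, which is reducible. So the isomorphism in (b) fails there.

For $\kappa=-2$ and $\lambda=\alpha$, it agrees with the Verma module in degrees at most $2$, by \eqref{eq:char}. The corresponding point lies on $D_{\alpha,1,2}$, so the module is reducible by Proposition~\ref{prop:det}. Thus the isomorphism in (a) fails there, which recovers the failure observed in \cite{AF}.
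\end{remark}

\end{document}
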